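\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Closures of every dimension]{Geodesic planes in Hitchin manifolds:\\ closures of every dimension}
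\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Oh found a Zariski dense Hitchin subgroup of $\SL_3(\R)$ whose locally symmetric space contains floating geodesic planes with fractal closures, of dimensions accumulating at $2$.

We prove that for \emph{every} Zariski dense Hitchin subgroup $\Ga<\SL_3(\R)$, \emph{every} number in $[2,5]$ is the Hausdorff dimension of the closure of a floating plane in the $5$-manifold $\Ga\ba\SL_3(\R)/\SO(3)$, and that some floating plane is dense. The dimensions of $\SO(2,1)^\circ$-orbit closures in $\Ga\ba\SL_3(\R)$ form exactly the interval $[3,7]$. We also obtain planes with fractal closures for all Zariski dense Anosov subgroups of $\SL_3(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

In a locally symmetric space of noncompact type and finite volume, the closure of a totally geodesic hyperbolic plane is an immersed submanifold, by Ratner's theorem \cite{Ra}. McMullen, Mohammadi and Oh \cite{MMO} showed that this rigidity persists in certain acylindrical hyperbolic $3$-manifolds of infinite volume, and fails in certain quasi-Fuchsian ones. The first failure in higher rank is due to Dey and Oh \cite{DO}. The purpose of this paper is to determine how far that failure goes.

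Let
$$G=\SL_3(\R),\quad K=\SO(3),\quad X=G/K,\quad o=[K].$$
For the quadratic form $q_0=2\mathsf x\mathsf z-\mathsf y^2$, set
$$H=\SO(q_0)^\circ,\quad Y=Ho\subset X,\quad D=\{q_0>0\}\subset\R P^2 .$$
The translates $gY$, $g\in G$, are the \emph{irreducible geodesic planes}. Let $A_0<H$ be the positive diagonal subgroup and $a_t=\diag(e^t,e^{-2t},e^t)$. Following \cite{DO}, the \emph{floating geodesic plane} of height $t\in\R$ over a geodesic $L=hA_0o$, $h\in H$, is
$$Y_{L,t}=ha_tY .$$
Throughout, $\dim$ is Hausdorff dimension and discrete groups are torsion-free.

The main theorem of \cite{DO} provides a Zariski dense Hitchin surface group, which may be taken in $\SL_3(\Z)$, and a sequence of floating planes whose closures in the quotient have dimensions larger than $2$ and accumulating at $2$. The group is a bulging deformation of a Fuchsian group, and the planes lie over a subsurface which is left undeformed. The dimensions belong to $(2,3)$, and are estimated rather than computed.

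A Hitchin surface subgroup $\Ga<G$ acts cocompactly on a strictly convex domain $\Om\subset\R P^2$. Floating planes refer to the fixed plane $Y$, so we position $\Ga$ in such a way that
\begin{equation}\label{norm}
\Om\cap D\neq\emptyset .
\end{equation}
This normalization is in force for all Hitchin groups below. It can always be achieved by a conjugation, even by one in $\SL_3(\Z)$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Ga<\SL_3(\R)$ be any Zariski dense Hitchin surface subgroup. There exists $t\ne0$ with the following properties.
\begin{enumerate}
\item For every $d\in[2,5]$, there is a geodesic $L\subset Y$ such that $\dim\ov{\Ga\ba\Ga Y_{L,t}}=d$.
\item There is a geodesic $L\subset Y$ such that $\Ga\ba\Ga Y_{L,t}$ is dense in $\Ga\ba X$.
\end{enumerate}
\end{theorem}

Since $\dim X=5$, the range of $d$ cannot be enlarged. The theorem applies in particular to the Zariski dense Hitchin subgroups of $\SL_3(\Z)$, such as those of \cite{LRT}. We also determine the range in the $8$-dimensional space $\Ga\ba G$.

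\begin{theorem}\label{orbits}
For any Zariski dense Hitchin surface subgroup $\Ga<G$,
$$\{\dim\ov{xH}:x\in\Ga\ba G\}=[3,7].$$
\end{theorem}

Both results come from a construction of orbit closures that are prescribed up to two orbits. Irreducible planes correspond to conics: we write $Y_C=gY$ for $C=g\partial D$. Call a conic \emph{simple} if it is tangent to $\partial\Om$ at exactly one point, and at that point $\partial\Om$ has curvature zero and lies on the same side of the tangent line as the conic. Transverse intersections are allowed.

\begin{theorem}\label{univ}
Let $\Ga<G$ be a Zariski dense Hitchin surface subgroup. There is a conic $T$ such that the following holds for almost every $t$ of a suitable sign (positive if $\partial\Om$ meets $D$). For every nonempty set $\cE$ of simple conics, there is a floating plane $Y_{L,t}=Y_C$ such that, in the space of conics,
$$\ov{\Ga C}=\Ga C\cup\Ga T\cup\ov{\Ga\cE}.$$
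\end{theorem}

Part of the construction needs no convexity. It shows that rigidity fails for all Zariski dense Anosov subgroups of $G$, although in this generality we do not determine the full range of dimensions.

\begin{theorem}\label{anosov}
Let $\Ga<\SL_3(\R)$ be any Zariski dense Anosov subgroup. For every $d\in[2,3]$, some irreducible geodesic plane in $\Ga\ba X$ has closure of dimension $d$.
\end{theorem}

In the appendix we return to the Fuchsian case. We show that the upper bound for the dimension in \cite[Theorem 7.2(2)]{DO} is always an equality, without the admissibility hypothesis made there. We also show that closures of irreducible planes then have dimension at most $4$. Zariski density is therefore necessary in Theorem \ref{main}.

\subsection*{On the proof ideas}
A general Hitchin group offers no Fuchsian subsurface from which to import a fractal. We work instead with the tangencies between a conic and the limit set, in four steps.

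\subsubsection*{1. Returns}
The elements of $\Ga$ which bring a conic back to a compact set have middle singular value comparable to $1$, and they are stable under taking centers of triangles in $\Ga$. So a tangency produces no returns if the middle singular value tends to infinity along the ray towards it. We call such a point \emph{escaping}.

\subsubsection*{2. Gluing}
Two conics can be glued at escaping tangencies. The result is one conic whose orbit approximates the union of the two given orbits. Iterating, we join any sequence of conics with two escaping tangencies into a single orbit. The input is Benoist's density theorem for Jordan projections \cite{Be1}.

\subsubsection*{3. A tritangent conic}
For Hitchin groups we find a conic $T$ with three escaping tangencies, two of which survive any small motion of the third. Gluing a simple conic to $T$ gives a conic with two tangencies, to which Step 2 applies. This yields Theorem \ref{univ}.

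\subsubsection*{4. Dimension}
The planes whose conics touch a given flag from a given side foliate $X$. If $\cE$ is chosen among these conics, the union of the corresponding planes is locally $\cE\times\R^2$.

\medskip
The relation between the middle singular value and the regularity of the limit curve is studied by Pozzetti and Sambarino \cite{PS}. The idea of placing an arbitrary compact set in an orbit closure appears in the work of Dal'bo, Farre, Landesberg and Minsky on horocycles \cite{DFLM}. There the surface is built to fit the set, whereas here the group is fixed.

\section{Geodesic planes and conics}

Let $\cC$ be the space of nonempty smooth conics in $\R P^2$. We identify a conic with its unique defining quadratic form $q$ of determinant $1$. This form has signature $(1,2)$. We write $q(\cdot,\cdot)$ for its bilinear form and $q^*$ for its dual form. The set $\cC\simeq G/\SO(q_0)$ is closed in the space of forms, so bounded sequences in $\cC$ have convergent subsequences.

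Let $\cF$ be the space of flags $x=(p_x,\ell_x)$, where $p_x$ is a point on the line $\ell_x\subset\R P^2$. Two flags $x,y$ are \emph{transverse} if $p_x\notin\ell_y$ and $p_y\notin\ell_x$. The flags tangent to $C\in\cC$ form a circle $\wh C\subset\cF$. Distinct flags of $\wh C$ are transverse, and any flag is transverse to all but finitely many flags of $\wh C$.

For $\cE\subset\cC$, put $Y(\cE)=\bigcup_{C\in\cE}Y_C$. We freely use the countable stability of $\dim$ and the formula $\dim(E\times\R^n)=\dim E+n$; see \cite{Fa}. Dimensions in $\Ga\ba X$ and $\Ga\ba G$ will be computed upstairs.

\begin{lemma}\label{dict}
Let $\Ga<G$, $C=g\partial D$ and $\cE\subset\cC$.
\begin{enumerate}
\item We have $\ov{\Ga Y_C}=Y(\ov{\Ga C})$ and $\dim\ov{\Ga gH}=3+\dim\ov{\Ga C}$.
\item We have $\dim Y(\cE)\le2+\dim\cE$. Equality holds if $\cE\ne\emptyset$ and all its members are tangent to one flag.
\end{enumerate}
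\end{lemma}

\begin{proof}
The map $G\to\cC$ is a smooth bundle with $3$-dimensional fibers. The preimage of $\ov{\Ga C}$ is $\ov{\Ga g\SO(q_0)}$, a union of two right translates of $\ov{\Ga gH}$. As $G\to X$ is proper, (1) follows. Local sections of $G\to\cC$ give the inequality in (2).

Let $P$ be the upper triangular group. The conics tangent to the standard flag form the orbit $P\partial D$, a finite union of translates of $P^\circ\partial D\simeq P^\circ/(P^\circ\cap H)$. The groups $P^\circ$ and $P^\circ\cap H$ act simply transitively on $X$ and $Y$, respectively. Thus the planes $Y_C$, $C\in P^\circ\partial D$, are the fibers of a smooth bundle $X\to P^\circ\partial D$. This gives the equality.
\end{proof}

\subsection*{Jets}
A \emph{jet} is a pair $j=[v,\phi]$ of a nonzero vector and a nonzero linear form with $\phi(v)=0$, modulo $(v,\phi)\sim(cv,c\phi)$ for $c\in\R^*$. It lies over the flag $([v],\ker\phi)$. For $r\in\R^*$ and $g\in G$, set
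$$r\cdot j=[v,r\phi],\qquad gj=[gv,\phi\circ g^{-1}],\qquad |j|=\|\phi\|/\|v\| .$$
For jets $j=[v,\phi]$ and $j'=[v',\phi']$ over transverse flags, set
$$\langle j,j'\rangle=\phi(v')/\phi'(v).$$
Then $\langle r\cdot j,r'\cdot j'\rangle=(r/r')\langle j,j'\rangle$. The jet of a conic $C$ at $x\in\wh C$ is $j_x(C)=[v,q(v,\cdot)]$, where $p_x=[v]$. By the symmetry of $q$,
\begin{equation}\label{one}
\langle j_x(C),j_y(C)\rangle=1\quad\text{for distinct }x,y\in\wh C .
\end{equation}
The conics tangent to the two standard transverse flags are $2r\mathsf x\mathsf z-r^{-2}\mathsf y^2$, $r\in\R^*$, with jet $[e_1,r\mathsf z]$ at the first flag. Hence a jet $j$, together with a flag $y$ transverse to that of $j$, determines a unique conic
$$C(j,y)$$
which has the jet $j$ and is tangent to $y$. It depends smoothly on $(j,y)$.

We use $\ll$ and $\asymp$ for bounds up to constants independent of the running variables.

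\begin{lemma}\label{three}
If $C_k\in\cC$ is tangent to three flags which converge to pairwise transverse flags as $k\to\infty$, then $C_k$ is bounded.
\end{lemma}

\begin{proof}
We omit the index $k$. Let $v_1,v_2,v_3$ be unit vectors over the three points. Put $\phi_i=q(v_i,\cdot)$ and $\Delta=\det(v_1,v_2,v_3)$. By transversality, $|q(v_i,v_l)|\asymp\|\phi_i\|$ for $i\ne l$. By symmetry, the three norms are comparable to $r=\|\phi_1\|$. Since $\det q=1$, the Gram determinant gives
$$\Delta^2=2q(v_1,v_2)q(v_2,v_3)q(v_3,v_1)\asymp r^3 .$$
Also $|\Delta|=|\det(\phi_1,\phi_2,\phi_3)|\ll r^3\asymp\Delta^2$. As $0<|\Delta|\le1$, we get $|\Delta|\asymp1$ and $r\asymp1$. So $q$ has bounded coefficients in a relatively compact family of bases.
\end{proof}

\subsection*{The middle singular value}
For the operator norm, the middle singular value of $g\in G$ is
$$\sigma(g)=\|g^{-1}\|/\|g\| .$$
It changes by a bounded factor when $g$ is multiplied on either side by a bounded element. It equals $1$ on $\SO(q_0)$, because the matrix of $q_0$ is orthogonal. Consequently,
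\begin{equation}\label{sig}
\text{if $C_k$ and $g_k^{-1}C_k$ are both bounded, then }\sigma(g_k)\asymp1 .
\end{equation}

\section{Returns of a conic}

In this section and the next, $\Ga<G$ is a Zariski dense Anosov subgroup. We use the following standard properties \cite{GGKW,KLP}. The group $\Ga$ is non-elementary word hyperbolic, and its boundary is equivariantly identified with a compact set $\La\subset\cF$ of pairwise transverse flags. A nontrivial $g\in\Ga$ has eigenvalues $|\lambda_1(g)|>|\lambda_2(g)|>|\lambda_3(g)|$, and its attracting and repelling flags $g^\pm$ are its fixed points in $\La$. Finally, if $\ga_k\to x$ and $\ga_k^{-1}\to x'$ with $x,x'\in\La$, then every limit of $\ga_k/\|\ga_k\|$ has image $p_x$ and kernel $\ell_{x'}$.

In the last situation, after passing to a subsequence, there are jets $\mathbf x=[v,\phi]$ and $\mathbf x'=[v',\phi']$ over $x$ and $x'$, with $v,\phi,v',\phi'$ of norm one, such that
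\begin{equation}\label{rankone}
\ga_k/\|\ga_k\|\to\phi'(\cdot)\,v,\qquad \ga_k^{-1}/\|\ga_k^{-1}\|\to\phi(\cdot)\,v' .
\end{equation}
Thus $\ga_kz_k\to x$ whenever $z_k\in\cF$ converges to a flag transverse to $x'$. For a jet $j$ over a flag transverse to $x'$, \eqref{rankone} gives more precisely
\begin{equation}\label{jetlim}
\sigma(\ga_k)^{-1}\cdot\ga_kj\to\langle j,\mathbf x'\rangle\cdot\mathbf x .
\end{equation}

A \emph{contact} of a conic $C$ is a point of $\wh C\cap\La$.

If $\Ga$ is Hitchin, then it is Anosov and preserves an open convex cone $\widetilde\Om$ over $\Om$. The curve $\partial\Om$ is strictly convex and $C^1$, and $\La$ is its set of tangent flags \cite{CG,Go,La}. In this case a jet over $\La$ is \emph{positive} if it is $[v,\phi]$ with $v\in\partial\widetilde\Om$ and $\phi>0$ on $\widetilde\Om$. Positive jets form an open and closed $\Ga$-invariant subset of the jets over $\La$, containing exactly one of $\pm j$ for each $j$. The jets $\mathbf x,\mathbf x'$ in \eqref{rankone} can be taken positive. A contact $x$ of $C$ is \emph{positive} if $j_x(C)$ is positive. This means that near $p_x$ the curves $C$ and $\partial\Om$ lie on the same side of $\ell_x$.

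\subsection*{Marked sequences}
Fix a Cayley graph of $\Ga$. A geodesic triangle with vertices in $\Ga\cup\La$ has a \emph{center}, that is, an element of $\Ga$ within a uniform distance of all three sides. It may be chosen on any given side.

\begin{Def}
Let $C_k$ be a sequence of conics. A sequence $\ga_k\in\Ga$ is a \emph{return} if $\ga_k^{-1}C_k$ is bounded. A sequence $m_k\in\Ga\cup\La$ is \emph{marked} if it is a return, or if each $m_k$ is a contact of $C_k$.
\end{Def}

We allow $k$ to run through any infinite set of indices. If $m_k$ is marked for $C_k$ and $\delta_k\in\Ga$, then $\delta_km_k$ is marked for $\delta_kC_k$.

\begin{lemma}\label{center}
Let $C_k$ be a sequence of conics.
\begin{enumerate}
\item If a marked sequence converges to $x\in\La$, then along a subsequence there are $x_k\in\wh C_k$ with $x_k\to x$. In particular, if $C_k\to C$, then $x$ is a contact of $C$.
\item If the three vertices of a sequence of triangles are marked, then the centers form a return.
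\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only a return $\ga_k\to x$ needs an argument. We may assume that $\ga_k^{-1}C_k\to B$ and $\ga_k^{-1}\to x'$. Choose $z\in\wh B$ transverse to $x'$, and $z_k\in\ga_k^{-1}\wh C_k$ tending to $z$. Then $x_k=\ga_kz_k\to x$.

(2) Translate so that all centers are $e$. It suffices to find a bounded subsequence in any subsequence of $C_k$. If one of the vertices has a constant subsequence in $\Ga$, this follows from the definition of a return. Otherwise, along a subsequence, the vertices converge to three points of $\La$. These are distinct, since all sides pass near $e$. Now apply (1) and Lemma \ref{three}.
\end{proof}

\subsection*{Escaping points}
\begin{Def}
A set $\Sigma\subset\La$ is \emph{escaping} if $\sigma(\mu_k)\to\infty$ whenever $\mu_k\to\infty$ in $\Ga$ and each $\mu_k$ lies on a geodesic ray from $e$ to a point of $\Sigma$. A point $x$ is escaping if $\{x\}$ is.
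\end{Def}

Finite unions of escaping sets are escaping. So are their $\Ga$-translates, because rays from $e$ and from $\ga$ to the same point stay within a distance depending only on $\ga$.

\begin{lemma}\label{isol}
Let $C_k$ be bounded, with contacts $x_k\to x$ lying in one escaping set. If $m_k$ is marked and $m_k\to x$, then $m_k=x_k$ for all large $k$. In particular, $m_k$ is not a return.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $(e,x_k,m_k)$ is a triangle. Choose its center $\mu_k$ on the ray from $e$ to $x_k$. Since $x_k$ and $m_k$ have the same limit, $\mu_k\to\infty$, and so $\sigma(\mu_k)\to\infty$. But $e$ is a return, so $\mu_k$ is a return by Lemma \ref{center}. This contradicts \eqref{sig}.
\end{proof}

\begin{cor}\label{proper}
Let $\Sigma\subset\La$ be escaping.
\begin{enumerate}
\item A contact of $C$ which lies in $\Sigma$ is isolated among the contacts of $C$.
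\item If $C$ has only one contact, then so does every conic near $C$ which has a contact in $\Sigma$.
\item Let $\cE\subset\cC$ be compact, with all contacts of its members in $\Sigma$. Suppose that whenever $C_k\to C$ in $\cE$, every contact of $C$ is a limit of contacts of $C_k$. Then $\ga\cE$ leaves every compact set as $\ga\to\infty$. In particular, $\Ga\cE$ is closed.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{isol} with $C_k$ and $x_k$ constant. For (2), if $C_k\to C$, then all contacts of $C_k$ tend to the contact of $C$, and Lemma \ref{isol} applies again. If (3) fails, there are $C_k\to C$ in $\cE$ and a return $\ga_k\to x\in\La$. By Lemma \ref{center}, $x$ is a contact of $C$, hence a limit of contacts of $C_k$. This contradicts Lemma \ref{isol}.
\end{proof}

\section{Gluing conics}

Benoist \cite{Be1} proved that the Jordan projections of a Zariski dense subgroup of $G$ generate a dense subgroup of the Cartan subspace. In particular, the numbers $\log|\lambda_2(g)|$, $g\in\Ga$, generate a dense subgroup of $\R$.

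\begin{lemma}\label{dense}
Let $\mathbf a,\mathbf b$ be jets over $a,b\in\La$. The set $\{|\langle w\mathbf b,\mathbf a\rangle|:w\in\Ga,\ wb\ne a\}$ is dense in $(0,\infty)$.
\end{lemma}

\begin{proof}
Given $\e>0$, choose nontrivial $g_1,\dots,g_r\in\Ga$ such that the numbers $t_i=\log|\lambda_2(g_i)|$ generate an $\e$-dense subgroup. We may take the $g_i$ to be squares, so that their eigenvalues are positive. Add their inverses to the list. Then for every $N$, the sums $\sum n_it_i$ with all $n_i\ge N$ fill out this subgroup. Replacing each $g_i$ by a conjugate in $\Ga$, we arrange that $g_1^-\ne b$, $g_{i+1}^-\ne g_i^+$ and $g_r^+\ne a$.

As $n\to\infty$, the jet $e^{-nt_i}\cdot g_i^nj$ converges to a jet over $g_i^+$, locally uniformly in jets $j$ over flags transverse to $g_i^-$. Hence
$$\log|\langle g_r^{n_r}\cdots g_1^{n_1}\mathbf b,\mathbf a\rangle|-\sum n_it_i$$
has a finite limit as $\min n_i\to\infty$. The logarithms of the numbers in question are thus $2\e$-dense.
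\end{proof}

\begin{lemma}\label{bridge}
Let $x,x'\in\La$ be escaping and $\lambda>0$. There is a sequence $\ga_k\in\Ga$ such that:
\begin{enumerate}
\item $\ga_k\to x$, $\ga_k^{-1}\to x'$ and $\sigma(\ga_k)\to\lambda$;
\item if, along a subsequence, $\mu_k$ lies on a geodesic $[e,\ga_k]$ and its distances to both endpoints tend to infinity, then $\max\{\sigma(\mu_k),\sigma(\ga_k^{-1}\mu_k)\}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\beta_m)$ and $(\eta_n)$ be geodesic rays from $e$ to $x$ and $x'$. Along each, $\log\sigma$ tends to infinity with bounded increments. So there is $n=n(m)\to\infty$ with $\sigma(\eta_n)\asymp\sigma(\beta_m)$. Along a subsequence of $m$,
$$\sigma(\beta_m)/\sigma(\eta_n)\to c>0,\qquad\beta_m^{-1}\to a,\qquad\eta_n^{-1}\to b .$$
Let $\mathbf a=[v_a,\phi_a]$ and $\mathbf b=[v_b,\phi_b]$ be jets over $a$ and $b$ with entries of norm one. Fix $w\in\Ga$ with $wb\ne a$, and put $g_m=\beta_mw\eta_n^{-1}$. Multiplying the limits \eqref{rankone}, we find that $g_m\to x$, $g_m^{-1}\to x'$, and
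$$\|g_m\|\sim\|\beta_m\|\|\eta_n^{-1}\|\,|\phi_a(wv_b)|,\qquad
\|g_m^{-1}\|\sim\|\eta_n\|\|\beta_m^{-1}\|\,|\phi_b(w^{-1}v_a)| .$$
Thus $\sigma(g_m)\to c\,|\langle w\mathbf b,\mathbf a\rangle|$.

By Lemma \ref{dense}, choose $w_k$ with $c\,|\langle w_k\mathbf b,\mathbf a\rangle|\to\lambda$. Set $\ga_k=\beta_mw_k\eta_n^{-1}$, where $m=m_k$ grows so fast that (1) holds and $\sigma\ge k$ on a geodesic $[\beta_m,\beta_mw_k]$.

Geodesic quadrilaterals are uniformly thin. So $\mu_k$ as in (2) is within a uniform distance of $[\beta_m,\beta_mw_k]$, or of some $\beta_i$, or of some $\ga_k\eta_i$. In the last two cases $i\to\infty$ with $k$. In the first two cases $\sigma(\mu_k)\to\infty$, and in the third $\sigma(\ga_k^{-1}\mu_k)\to\infty$.
\end{proof}

\subsection*{Gluing two conics}
Fix a metric $\mathsf d$ on the one-point compactification $\cC\cup\{\infty\}$. For a closed $\Ga$-invariant set $Z\subset\cC$, put
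$$\rho_Z(C)=\mathsf d(C,Z\cup\{\infty\}).$$

\begin{prop}\label{glue}
Let $x$ and $x'$ be escaping contacts of conics $C$ and $B$, respectively, and let $z\in\wh B-\{x'\}$. There are $\ga_k\in\Ga$ with $\ga_kz\to x$, and a choice of sign in $B'=C(\pm j_z(B),x')$, such that the following holds for every sequence $C_k\to C$ with $\ga_kz\in\wh C_k$.
\begin{enumerate}
\item We have $\ga_k^{-1}C_k\to B'$. If $\Ga$ is Hitchin and the contacts $x,x'$ are positive, then $B'=B$.
\item Suppose that the contacts of $C$ are $x,y_1,\dots,y_r$, and that each $y_i$ is a limit of contacts $y_{i,k}$ of $C_k$ lying in one escaping set. Suppose that $B'$ has no contact outside $\{x',z\}$, and that $z$ is escaping if $z\in\La$. Then, given $Z$ and $\e>0$, for all large $k$ the conic $C_k$ has no contact outside $\{\ga_kz,y_{1,k},\dots,y_{r,k}\}$, and
\begin{equation}\label{rho}
\rho_Z(\delta C_k)\le\rho_Z(\delta C)+\sup_{\Ga B'}\rho_Z+\e\quad\text{for all }\delta\in\Ga .
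\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Take $\ga_k$ from Lemma \ref{bridge} with $\lambda=|j_x(C)|/|j_{x'}(B)|$, and pass to a subsequence satisfying \eqref{rankone}. Write
$$j_x(C)=c\cdot\mathbf x,\qquad j_{x'}(B)=c'\cdot\mathbf x',$$
so that $\lambda=|c/c'|$. Let $j=\pm j_z(B)$, with the sign of $c/c'$, and let $B'=C(j,x')$. The sign is $+$ in the positive Hitchin case. By \eqref{one}, $\langle j_z(B),\mathbf x'\rangle=c'$. So \eqref{jetlim} gives $\ga_kj\to j_x(C)$.

(1) The jet of $C_k$ at $\ga_kz$ has the form $r_k\cdot\ga_kj$. It also converges to $j_x(C)$, so $r_k\to1$. Choose $u_k\in\wh C_k$ converging to a flag of $\wh C-\{x\}$. Then $\ga_k^{-1}u_k\to x'$, and hence
$$\ga_k^{-1}C_k=C(r_k\cdot j,\ga_k^{-1}u_k)\to B' .$$

(2) We claim that every marked sequence $m_k$ has a subsequence of one of the forms
$$\delta,\qquad\ga_k\delta,\qquad y_{i,k},\qquad\ga_kz,$$
with $\delta\in\Ga$ fixed. If the first two forms do not occur, we may assume that $m_k\to y$ and $\ga_k^{-1}m_k\to y'$ with $y,y'\in\La$. By Lemma \ref{center}(1), these are contacts of $C$ and $B'$. If $y=y_i$, then Lemma \ref{isol} gives $m_k=y_{i,k}$ for large $k$. If $y'=z$, the same lemma applied to $\ga_k^{-1}C_k$ gives $m_k=\ga_kz$.

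It remains to exclude $(y,y')=(x,x')$. In that case $m_k$ and $\ga_k$ have the same limit, as do $\ga_k^{-1}m_k$ and $\ga_k^{-1}$. So the center $\mu_k\in[e,\ga_k]$ of $(e,\ga_k,m_k)$ moves away from both $e$ and $\ga_k$. Now $e$ and $\ga_k$ are returns, hence so is $\mu_k$. By \eqref{sig}, both $\sigma(\mu_k)$ and $\sigma(\ga_k^{-1}\mu_k)$ are bounded. This contradicts Lemma \ref{bridge}(2) and proves the claim.

The assertion about contacts follows at once. Suppose that \eqref{rho} fails for $\delta=\delta_k$ and infinitely many $k$. Then $\rho_Z(\delta_kC_k)>\e$, so $\delta_k^{-1}$ is a return. By the claim, along a subsequence either $\delta_k=\delta$ or $\delta_k=\delta\ga_k^{-1}$ with $\delta$ fixed. Then $\delta_kC_k$ tends to $\delta C$ or to $\delta B'$, respectively. In either case \eqref{rho} holds for large $k$, a contradiction.
\end{proof}

\subsection*{Gluing a sequence of conics}
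A \emph{link} is a conic $B$ with exactly two contacts, both escaping. Let $B^-$ be the conic tangent to the same two flags, with the opposite jets. We call $B$ \emph{reversible} if $B^-$ is also a link. If $\Ga$ is Hitchin, we call $B$ \emph{positive} if both its contacts are positive.

\begin{prop}\label{chain}
Let $U\subset\La$ be open, and let $W\subset\La-U$ be a finite, possibly empty, escaping set. Let $(C_x)_{x\in U}$ be a continuous family of conics with $\{x\}\cup W\subset\wh C_x$. Suppose that for some escaping $x_1\in U$, the set of contacts of $C_{x_1}$ is $\{x_1\}\cup W$. Let $B_1,B_2,\dots$ be links, and assume one of the following:
\begin{enumerate}
\item[(a)] $\Ga$ is Hitchin, all $B_n$ are positive, and $x_1$ is a positive contact of $C_{x_1}$; we then put $\mathcal B_n=\{B_n\}$;
\item[(b)] all $B_n$ are reversible; we then put $\mathcal B_n=\{B_n,B_n^-\}$.
\end{enumerate}
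Let $Z\subset\cC$ be closed and $\Ga$-invariant, with $\rho_Z\le2^{-n}$ on $\Ga\mathcal B_n$ for all $n$. Then there is $x\in U$ such that
$$\ov{\Ga C_x}\subset\Ga C_x\cup Z\qquad\text{and}\qquad\mathsf d(\Ga C_x,\mathcal B_n)\le2^{-n}\ \text{ for all }n .$$
\end{prop}

\begin{proof}
We construct escaping points $x_n$, with nested compact neighborhoods $U_n\subset U$ whose diameters tend to zero. The set of contacts of $C_{x_n}$ will be $\{x_n\}\cup W$, and in case (a) the contact $x_n$ will be positive. Start with any $U_1$.

Given $x_n$ and $U_n$, apply Proposition \ref{glue} to $C_{x_n}$ at $x_n$ and to $B_n$, taking for $x',z$ the two contacts of $B_n$. The conics $C_{\ga_kz}$ converge to $C_{x_n}$ and satisfy the hypotheses of part (2), with the $y_{i,k}\in W$ constant. Take $x_{n+1}=\ga_kz$ with $k$ large. This point is escaping and lies in the interior of $U_n$. The conic $C_{x_{n+1}}$ has the required contacts, positivity in case (a) being an open condition. By \eqref{rho},
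\begin{equation}\label{step}
\rho_Z(\delta C_{x_{n+1}})\le\rho_Z(\delta C_{x_n})+2^{1-n}\quad\text{for all }\delta\in\Ga .
\end{equation}
By part (1), $\mathsf d(\ga_k^{-1}C_x,\mathcal B_n)<2^{-n}$ for $x=x_{n+1}$. Choose $U_{n+1}\subset U_n$ so small that this holds for all $x\in U_{n+1}$.

Let $x=\lim x_n$. It lies in every $U_n$, which gives the second assertion. Summing \eqref{step}, we get
$$\rho_Z(\delta C_x)\le\rho_Z(\delta C_{x_n})+2^{2-n}\quad\text{for all $\delta$ and $n$}.$$
For fixed $n$, Corollary \ref{proper}(3) shows that $\delta C_{x_n}\to\infty$ as $\delta\to\infty$. Hence $\rho_Z(\delta C_x)\to0$ as $\delta\to\infty$, which gives the first assertion.
\end{proof}

\section{The boundary of a Hitchin domain}

In this section and the next, $\Ga$ is a Zariski dense Hitchin surface subgroup. Then $\partial\Om$ is not a conic. We identify $\La$ with $\partial\Om$ by $x\mapsto p_x$, and measure subsets of $\La$ by arc length on $\partial\Om$. In an affine chart containing $\ov\Om$, we write
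$$\xi(s)=(p(s),\theta(s))\in\La,$$
where $s$ is arc length, $p(s)\in\partial\Om$, and $\theta(s)$ is the angle of the tangent line. The function $\theta$ is continuous and monotone. In particular, $\La$ is a rectifiable curve in $\cF$.

\subsection*{Flat points}
\begin{Def}
A compact set $\Sigma\subset\La$ is \emph{uniformly flat} if
$$\dist(\ell_x,\ell_y)=o(\dist(p_x,p_y))\quad\text{as $y\to x$ in $\La$, uniformly in $x\in\Sigma$,}$$
for Riemannian metrics on $\R P^2$ and its dual. A point $x$ is \emph{flat} if $\{x\}$ is uniformly flat.
\end{Def}

Thus $\xi(s)$ is flat if and only if $\theta'(s)=0$. A simple conic, in the sense of the introduction, is a conic with exactly one contact, which is flat and positive. Part (2) of the next lemma goes back to Benz\'ecri \cite{Bz}; see also \cite{Be2}. We include the argument, since it comes from the same computation as (1).

\begin{lemma}\label{flat}
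\begin{enumerate}
\item Uniformly flat sets are escaping.
\item Almost every point of $\La$ is flat.
\item There is a uniformly flat set of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\La$, let $[v_x,\phi_x]$ be the positive jet over $x$ with $v_x\in\partial\widetilde\Om$ and $\|v_x\|=\|\phi_x\|=1$. For $y\ne x$, put
$$\kappa(x,y)=\phi_x(v_y)/\|v_x\wedge v_y\|^2 .$$
For nearby $x=\xi(s)$ and $y=\xi(u)$, this is $\dist(p_y,\ell_x)/|u-s|^2$ times a factor which extends to a positive continuous function across the diagonal. Hence $\kappa(x,y)\to0$ as $y\to x$, uniformly for $x$ in a uniformly flat set. If instead $0<|\theta'(s)|<\infty$, then $\kappa(x,y)$ has a positive finite limit as $y\to x$.

Let $x_k\to x$ in $\La$, and let $\mu_k\to\infty$ lie on a ray from $e$ to $x_k$. Then $\mu_k\to x$. Along a subsequence, $\mu_k^{-1}\to a$ and $\mu_k^{-1}x_k\to b$. We have $a\neq b$, because $e$ lies on a geodesic from $\mu_k^{-1}$ to $\mu_k^{-1}x_k$. By \eqref{rankone},
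$$\|\mu_kv\|/\|\mu_k\|\to|\phi_a(v)|,\qquad\|\psi\circ\mu_k^{-1}\|/\|\mu_k^{-1}\|\to|\psi(v_a)|,$$
locally uniformly in vectors $v$ and linear forms $\psi$. Regard $v\wedge v'$ as the linear form $\det(v,v',\cdot)$. For $y\in\La-\{a,b\}$ we obtain $\mu_ky\to x$ and
\begin{equation}\label{curv}
\sigma(\mu_k)^3\,\kappa(x_k,\mu_ky)\to\frac{\phi_a(v_b)^2}{\phi_b(v_a)}\cdot\frac{\phi_a(v_y)\phi_b(v_y)}{\det(v_a,v_b,v_y)^2}\in(0,\infty).
\end{equation}

If the $x_k$ lie in a uniformly flat set, this forces $\sigma(\mu_k)\to\infty$, which proves (1).

Now take $x_k=x$, and suppose that $\kappa(x,\cdot)$ has a positive finite limit at $x$. Then the limit in \eqref{curv} does not depend on $y$. So $\partial\Om$ lies on a conic, which is false. A monotone function is differentiable almost everywhere, so $\theta'=0$ almost everywhere. This proves (2), and (3) follows by Egorov's theorem.
\end{proof}

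\subsection*{A tritangent conic}
Given $x_0\in\La$, choose affine coordinates $(s,w)$ in which $\ell_{x_0}$ is the line at infinity and $p_{x_0}$ is the vertical direction. We may assume that
\begin{equation}\label{chart}
\Om=\{w>f(s)\},\quad\text{with $f:\R\to\R$ strictly convex and $C^1$.}
\end{equation}
The conics tangent to $x_0$ are the graphs of polynomials of degree $2$. As $|s|\to\infty$, the point $[s:f(s):1]$ has distance $\asymp1/f(s)$ from $\ell_{x_0}$ and $\asymp|s|/f(s)$ from $p_{x_0}$. So if $x_0$ is flat, then $f(s)=o(s^2)$.

From now on, fix a uniformly flat set $\Sigma$ of positive measure.

\begin{lemma}\label{tri}
There is a conic $T$ with exactly three contacts $y_1,y_2,y_3$, all flat and positive, such that $y_2$ and $y_3$ are density points of $\Sigma$.
\end{lemma}

\begin{proof}
Let $y_3$ be a density point of $\Sigma$, and use the chart \eqref{chart} for $x_0=y_3$. Let $S_0\subset\R$ be a compact set of positive measure consisting of abscissae of points of $\Sigma$. The function
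$$R(s,u)=\frac{f(u)-f(s)-f'(s)(u-s)}{(u-s)^2}$$
is positive for $u\ne s$. By flatness it extends continuously to $S_0\times(\R\cup\{\infty\})$, with value $0$ at $u=s$ and at $u=\infty$. So $\alpha(s)=\max_uR(s,u)$ is positive and continuous on $S_0$. The parabola
$$P_s(u)=f(s)+f'(s)(u-s)+\alpha(s)(u-s)^2$$
satisfies $P_s\ge f$. Its contacts are $y_3$, the point over $s$, and the points over the maximizers of $R(s,\cdot)$. They are positive, since the parabola is inscribed in $\Om$.

\smallskip
\noindent\textbf{The maximizer is unique for all but countably many $s$.}
Suppose that two parabolas $P,P'\ge f$ both touch $f$ in each of three disjoint intervals. Then $P-P'$ vanishes somewhere in each interval, so $P=P'$. Using intervals with rational endpoints, we see that only countably many parabolas $P\ge f$ touch $f$ three or more times. Each of them has countably many flat contacts, by Corollary \ref{proper}(1). This proves the assertion.

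Let $S\subset S_0$ be the set of $s$ with a unique maximizer $s^*$. By compactness, $s\mapsto s^*$ is continuous on $S$.

\smallskip
\noindent\textbf{The point over $s^*$ is flat for almost every $s\in S$.}
Put
$$\Theta(s,u)=2(f(u)-f(s))-(f'(s)+f'(u))(u-s).$$
The trapezoid rule is exact for the affine function $P_s'$, so $\Theta(s,s^*)=0$. Let $s,u\in S$ tend to $s_0\in S$. Uniform flatness gives $f'(u)-f'(s)=o(|u-s|)$. Therefore
$$\Theta(u,s^*)=\Theta(u,s^*)-\Theta(s,s^*)=\bigl(f'(s_0^*)-f'(s_0)+o(1)\bigr)(u-s),$$
where $f'(s_0^*)\ne f'(s_0)$.

On the other hand, the convex function $g(h)=f(s^*+h)-f(s^*)-f'(s^*)h$ satisfies $0\le g(h)\le\alpha(s)h^2$. Hence $0\le hg'(h)\le g(2h)\le4\alpha(s)h^2$, and so $|f'(u^*)-f'(s^*)|\ll|u^*-s^*|$. It follows that
$$|\Theta(u,s^*)|=|\Theta(u,s^*)-\Theta(u,u^*)|\ll|u^*-s^*| .$$
Thus $|u-s|\ll|u^*-s^*|$ near $s_0$. Preimages of null sets under $s\mapsto s^*$ are therefore null, and the assertion follows from Lemma \ref{flat}(2).

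\smallskip
Choose such an $s$ which is also a density point of $S_0$. Let $T$ be the graph of $P_s$, with $y_1$ over $s^*$ and $y_2$ over $s$.
\end{proof}

The contacts $y_2,y_3$ can be kept in $\Sigma$ when $y_1$ is moved arbitrarily in $\cF$. The proof is a nonlinear form of Steinhaus's argument on difference sets.

\begin{prop}\label{move}
Let $z_k\to y_1$ in $\cF$. For large $k$, there are conics $T_k\to T$ tangent to $z_k$ and to flags $y_{2,k},y_{3,k}\in\Sigma$, with $y_{i,k}\to y_i$.
\end{prop}

\begin{proof}
The triple ratio \cite{FG} of three pairwise transverse flags $x_i=([v_i],\ker\phi_i)$ is
$$\tau(x_1,x_2,x_3)=\frac{\phi_1(v_2)\,\phi_2(v_3)\,\phi_3(v_1)}{\phi_2(v_1)\,\phi_3(v_2)\,\phi_1(v_3)} .$$
By \eqref{one}, it is $1$ for three flags of a conic. Near $(y_1,y_2,y_3)$, both $(v_i)$ and $(\phi_i)$ are bases. So $\tau$ is a projective coordinate on the line $\ell_{x_i}$ when only $p_{x_i}$ moves. Likewise it is a projective coordinate on the pencil through $p_{x_i}$ when only $\ell_{x_i}$ moves.

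The conic tangent to $x_1,x_2$ and passing through $p_{x_3}$ depends continuously on the triple. If $\tau=1$, the last remark shows that its tangent line at $p_{x_3}$ is $\ell_{x_3}$. It therefore suffices to solve $\tau(z_k,y_{2,k},y_{3,k})=1$ with $y_{i,k}\in\Sigma$ tending to $y_i$.

View $\Sigma$ as a set of arc length parameters, with $y_i=\xi(s_i)$. Uniformly for $s,u\in\Sigma$,
$$\xi(u)-\xi(s)=(u-s)(p'(s),0)+o(|u-s|),$$
and $p'$ is continuous. By Whitney's extension theorem \cite{Wh}, near $s_2$ and $s_3$ there is a $C^1$ curve $\tilde\xi$ in $\cF$ which agrees with $\xi$ on $\Sigma$ and has velocity $(p'(s),0)$ there. This velocity moves the point along the line while fixing the line. Hence the $C^1$ function $\tau(z,\tilde\xi(s),\tilde\xi(u))$ has nonzero partial derivatives in $s$ and in $u$ at $(y_1,s_2,s_3)$.

By the implicit function theorem, the equation $\tau=1$ is locally solved by $u=\chi_z(s)$. Here $\chi_z$ is $M$-bi-Lipschitz on a neighborhood of $s_2$, with $M$ and the neighborhood independent of $z$, and $\chi_z(s_2)\to s_3$ as $z\to y_1$. Let $r>0$ be small, and let $z$ be so close to $y_1$ that $|\chi_z(s_2)-s_3|\le Mr$. The set of $s\in[s_2-r,s_2+r]$ with $s\notin\Sigma$ or $\chi_z(s)\notin\Sigma$ has measure at most
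$$\bigl|[s_2-r,s_2+r]\setminus\Sigma\bigr|+M\bigl|[s_3-2Mr,s_3+2Mr]\setminus\Sigma\bigr|=o(r).$$
So some $s\in\Sigma$ with $|s-s_2|\le r$ has $\chi_z(s)\in\Sigma$. Apply this to $z=z_k$, with $r=r_k$ tending to zero sufficiently slowly.
\end{proof}

\section{Closures of floating planes: The Hitchin case}

We first construct a family of floating planes to which Proposition \ref{chain} applies. The conic of $Y_{L,t}=ha_tY$ is defined by a positive multiple of $(q_0-(e^{6t}-1)\mathsf y^2)\circ h^{-1}$. The group $H$ is transitive on the linear forms $\psi$ with $q_0^*(\psi)=-1$, and $\mathsf y$ is one of them. So for $t\ne0$ of sign $\epsilon=\pm1$, the floating planes of height $t$ correspond to the forms
\begin{equation}\label{floating}
q_0-\epsilon\psi^2,\qquad q_0^*(\psi)=\epsilon(1-e^{6t}).
\end{equation}

\begin{lemma}\label{family}
There are a sign $\epsilon$, an open set $U\subset\La$ and a flat point $x_1\in U$ with the following property. For almost every $t$ of sign $\epsilon$, there is a continuous family $(C_x)_{x\in U}$ of conics of floating planes of height $t$, such that $x\in\wh C_x$ and $C_{x_1}$ is simple.
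\end{lemma}

\begin{proof}
If $\partial\Om$ meets $D$, take $\epsilon=1$ and $U=\{x:p_x\in D\}$. Otherwise $D\subsetneq\Om$ by \eqref{norm}, and we take $\epsilon=-1$ and $U=\{x:p_x\notin\ov D\}$. In this second case $\ell_x$ misses $\ov D$ for $x\in U$, by the strict convexity of $\Om$. In both cases there are $v,\phi$, depending continuously on $x\in U$, such that $[v,\phi]$ is a positive jet over $x$ and
$$q_0(v)=\epsilon,\qquad q_0^*(\phi)=-\epsilon .$$
Put $b=e^{3t}$ and $\psi=q_0(v,\cdot)-b\phi$. Then $q_0^*(\psi)=\epsilon(1-b^2)$, so $q=q_0-\epsilon\psi^2$ defines a conic $C_x$ of the type \eqref{floating}. Since $\psi(v)=\epsilon$, we have $q(v,\cdot)=b\phi$. Hence $x$ is a positive contact of $C_x$.

Fix a flat point $x=x_1\in U$. We show that the values of $b$ for which $C_{x_1}$ has a second contact, at a point $[u]\in\partial\Om$, form a null set. Note that $\phi(u)\ne0$. If $q_0(u)\ne0$, then $b$ is a critical value of one of the two $C^1$ functions
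$$\bigl(q_0(v,u)\pm\sqrt{\epsilon q_0(u)}\bigr)/\phi(u)$$
on the part of $\partial\Om-\{p_{x_1}\}$ where $\epsilon q_0>0$. These values form a null set by Sard's theorem.

If $q_0(u)=0$, then $\psi(u)=0$. So $b=q_0(v,u)/\phi(u)$, and the second contact is also a contact of $\partial D$. By Corollary \ref{proper}(1) and Lemma \ref{flat}, the contacts of $\partial D$ form a null set. Its image under a $C^1$ function is null.
\end{proof}

\subsection*{Proof of Theorem \ref{univ}}
Let $T$ be as in Lemma \ref{tri} and $t$ as in Lemma \ref{family}. The orbit $\Ga T$ is closed by Corollary \ref{proper}(3), so
$$Z=\Ga T\cup\ov{\Ga\cE}$$
is closed and $\Ga$-invariant.

Let $E\in\cE$ have contact $x'$, and let $z$ be any other flag of $\wh E$, so that $z\notin\La$. Apply Proposition \ref{glue} to $T$ at $y_1$ and to $E$ at $x'$. It gives $\ga_k$ with $\ga_kz\to y_1$. Proposition \ref{move} supplies conics $T_k\to T$ which are tangent to $\ga_kz$ and satisfy the hypotheses of Proposition \ref{glue}(2). Hence $T_k$ is a positive link for large $k$, with contacts $y_{2,k}$ and $y_{3,k}$, and
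$$T_k\to T,\qquad\ga_k^{-1}T_k\to E,\qquad\sup_{\Ga T_k}\rho_Z\to0 .$$

Choose a sequence $E_n\in\cE\cup\{T\}$ such that every member of $\cE\cup\{T\}$ is the limit of a subsequence. Translates of positive links are positive links. By the above, there are therefore positive links $B_n$ with $\mathsf d(B_n,E_n)\le2^{-n}$ and $\rho_Z\le2^{-n}$ on $\Ga B_n$.

Apply Proposition \ref{chain}(a) to the family of Lemma \ref{family}, with $W=\emptyset$. We get the conic $C$ of a floating plane of height $t$ such that $\ov{\Ga C}$ is contained in $\Ga C\cup Z$ and contains $\cE\cup\{T\}$. Thus $\ov{\Ga C}=\Ga C\cup Z$.\qed

\medskip
Suppose that $\cE\neq\emptyset$ is a compact set of simple conics with contacts in $\Sigma$. A unique contact depends continuously on the conic, so $\Ga\cE$ is closed by Corollary \ref{proper}(3). For the conic $C$ of Theorem \ref{univ}, Lemma \ref{dict} then gives
\begin{equation}\label{dims}
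\dim\ov{\Ga C}=\dim\cE,\qquad\dim\ov{\Ga Y_C}=\dim Y(\cE).
\end{equation}

\subsection*{Proof of Theorem \ref{main}}
Fix a density point $x_0$ of $\Sigma$. Let $\cC_0$ be the $3$-manifold of conics having $x_0$ as a positive contact, and let $\mathcal O\subset\cC_0$ be the set of simple ones. By Corollary \ref{proper}(2), $\mathcal O$ is open in $\cC_0$. In the chart \eqref{chart}, the parabola $w=\alpha s^2+\beta s+c$ has a second contact exactly when $c$ is a critical value of $f(s)-\alpha s^2-\beta s$. By Sard's theorem, $\mathcal O$ is dense in $\cC_0$.

Given $d\in[2,5]$, choose a nonempty compact set $\cE\subset\mathcal O$ of dimension $d-2$. By \eqref{dims} and Lemma \ref{dict}(2), the resulting floating plane has closure of dimension $d$.

For (2), take $\cE=\mathcal O$. Then $\ov{\Ga C}\supset\cC_0$. The identity component of the stabilizer of $x_0$ in $G$ preserves $\cC_0$ and is transitive on $X$. Hence $\ov{\Ga Y_C}\supset Y(\cC_0)=X$.\qed

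\subsection*{Proof of Theorem \ref{orbits}}
By Lemma \ref{dict}(1), we must show that the numbers $\dim\ov{\Ga C}$, $C\in\cC$, form the interval $[0,4]$. Consider
$$\mathcal I=\{(C,x)\in\cC\times\cF:x\in\wh C\},$$
a smooth bundle over $\cF$ with $3$-dimensional fibers. Since $\La$ is a rectifiable curve, the part of $\mathcal I$ over $\La$ has dimension $4$. So the conics having a contact form a set of dimension at most $4$.

If $\ga_kC\to B$ with $\ga_k\to\infty$, then $\ga_k$ is a return for the sequence $\ga_kC$. So $B$ has a contact, by Lemma \ref{center}(1). This shows that $\dim\ov{\Ga C}\le4$ for every $C$.

Conversely, let $x_0=\xi(s_0)$ and $\mathcal O$ be as above, and fix $C_0\in\mathcal O$. By Corollary \ref{proper}(2), a conic $C$ near $C_0$ with a contact $\xi(s)\in\Sigma$ is simple. We claim that $s$ is a Lipschitz function of such $C$ near $C_0$.

For $p$ near $p(s_0)$, let $\theta_C(p)$ be the angle of the level curve through $p$ of the affine equation of $C$. It is smooth in $(C,p)$, and a contact satisfies $\theta(s)=\theta_C(p(s))$. The derivative of $s\mapsto\theta_{C_0}(p(s))$ at $s_0$ is the curvature $\kappa_0\ne0$ of $C_0$. For two conics $C,C'$ tending to $C_0$, with contacts at $s,s'\in\Sigma$, uniform flatness gives
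$$o(|s-s'|)=\theta(s)-\theta(s')=(\kappa_0+o(1))(s-s')+O(\dist(C,C')).$$
This proves the claim.

The map $\xi$ is bi-Lipschitz on $\Sigma$ near $s_0$. So a local trivialization of $\mathcal I$ at $(C_0,x_0)$ yields a bi-Lipschitz embedding $\Sigma'\times[0,1]^3\to\cC$, where $\Sigma'\subset\R$ is compact of positive measure. Its image consists of simple conics with contacts in $\Sigma$. A compact subset of $\R$ of positive measure has compact subsets of every dimension in $[0,1]$ \cite[Chapter 4]{Fa}. Hence the image contains compact sets $\cE$ of every dimension in $[0,4]$, and \eqref{dims} finishes the proof.\qed

\section{Closures of geodesic planes: The Anosov case}

Let $\Ga<G$ be Zariski dense and Anosov. By Benoist's theorem, some $g\in\Ga$ has $|\lambda_2(g)|>1$. Since $\sigma(g^n)\asymp|\lambda_2(g)|^n$, the point $y=g^+$ is escaping. Choose $z\ne y$ in $\Ga y$ and a jet $j$ over $z$, and set
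$$B_r=C(r\cdot j,y),\qquad r\in\R^* .$$
This is a smoothly embedded curve in $\cC$. By \eqref{one}, the jet of $B_r$ at $y$ is also $r$ times a fixed jet.

\begin{lemma}\label{thin}
There is $r_0>0$ such that $B_r$ is a reversible link whenever $0<|r|<r_0$.
\end{lemma}

\begin{proof}
Negating the jets of $B_r$ gives $B_{-r}$, so it suffices to exclude a third contact. Suppose that $r_k\to0$ and that $B_{r_k}$ has a third contact $w_k$. Choose the centers $\mu_k$ of $(y,z,w_k)$ on a fixed geodesic from $y$ to $z$. They form a return, by Lemma \ref{center}.

The conics $B_{r_k}$ leave every compact set, so $\mu_k\to\infty$. By symmetry we may assume that $\mu_k\to y$. Then $\sigma(\mu_k)\to\infty$, and \eqref{jetlim} applied to $\mu_k^{-1}$ gives
$$|\mu_k^{-1}(r_k\cdot j)|\asymp|r_k|\,\sigma(\mu_k)^{-1}\to0$$
along a subsequence. These are jets of the bounded sequence $\mu_k^{-1}B_{r_k}$, which is impossible.
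\end{proof}

\subsection*{Proof of Theorem \ref{anosov}}
Let $I\subset(0,r_0)$ be a nonempty compact set of dimension $d-2$. By Corollary \ref{proper}(3), the set $Z=\Ga\{B_{\pm r}:r\in I\}$ is closed. Choose $r_n\in I$ such that every point of $I$ is the limit of a subsequence. Apply Proposition \ref{chain}(b) to the links $B_{r_n}$, with
$$U=\La-\{y\},\qquad W=\{y\},\qquad C_x=C(j_y(B_{r_1}),x),\qquad x_1=z .$$
We obtain a conic $C$ such that $\ov{\Ga C}\subset\Ga C\cup Z$, and such that $\ov{\Ga C}$ contains $B_r$ or $B_{-r}$ for each $r\in I$. All the conics $B_r$ are tangent to $y$. So Lemma \ref{dict} gives $\dim\ov{\Ga Y_C}=2+\dim I=d$.\qed

\appendix
\section{Exact dimension in the Fuchsian case}

\begin{theorem}\label{fuchs}
Let $\Ga<H$ be discrete.
\begin{enumerate}
\item For every geodesic $L=hA_0o$ and every $t\ne0$,
$$\dim\ov{\Ga Y_{L,t}}=1+\dim\ov{\Ga hA_0}.$$
\item For every conic $C$, we have $\dim\ov{\Ga Y_C}\le4$.
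\end{enumerate}
\end{theorem}

In \cite[Theorem 7.2(2)]{DO}, the left side of (1) is bounded above by the right side, and below by $\frac12(3+\dim\ov{\Ga hA_0})$, for admissible $L$.

\begin{proof}
(1) By \eqref{floating}, the set $\cC_t=Ha_t\partial D$ is a closed embedded surface in $\cC$. The stabilizer of $a_t\partial D$ in $H$ contains $A_0$ with index two. So for $C=ha_t\partial D$ we have $\dim\ov{\Ga C}=\dim\ov{\Ga hA_0}-1$. By Lemma \ref{dict}, it remains to prove that $\dim Y(\cE)\ge2+\dim\cE$ for nonempty $\cE\subset\cC_t$.

View $X$ as the space of positive definite forms of determinant $1$. The plane of the conic $q$ is $\{2\omega^2-q:q^*(\omega)=1\}$, where $\omega$ runs over linear forms. Consider the map
$$\Phi:\{(q,\omega):q\in\cC_t,\ q^*(\omega)=1\}\to X,\qquad\Phi(q,\omega)=2\omega^2-q .$$
Its domain is a bundle over $\cC_t$ with $2$-dimensional fibers. By countable stability, it suffices to show that $\Phi$ is an immersion at some point of each fiber.

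Let $q$ correspond to $\psi$ as in \eqref{floating}. Choose $\omega$ in the fiber, not proportional to $\psi$, with $q^*(\omega,\psi)\ne0$. A vector $(\dot q,\dot\omega)$ in the kernel of $d\Phi$ satisfies $\dot q=4\omega\dot\omega$. By \eqref{floating}, $\psi$ divides $\dot q$, so $\dot\omega=c\psi$ for some $c\in\R$. Differentiating $\det q=1$ gives $q^*(\omega,\dot\omega)=0$. Hence $c=0$, and the kernel is trivial.

(2) The orbit $HC$ is locally closed and semialgebraic, of dimension at most $3$. So $\ov{HC}-HC$ has dimension at most $2$. If $\dim HC\le2$, it follows that $\dim\ov{\Ga C}\le2$. Otherwise the stabilizer of $C$ in $H$ is finite, the countable set $\Ga C$ is closed in $HC$, and again $\dim\ov{\Ga C}\le2$. Now apply Lemma \ref{dict}.
\end{proof}

\end{document}
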